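\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\newenvironment{Proof}[1][Proof]{\par\medskip\noindent{\bf #1} --- }{\hfill$\Box$\par\medskip}

\title{Hamilton-Jacobi Inequalities for Bolza Problems\\ without Upper Bounds on the Lagrangian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}

\noindent
Dal Maso and Frankowska characterized the value function of an autonomous Bolza problem by two contingent inequalities, for a Lagrangian which is lower semicontinuous, convex and superlinear in the velocity, and locally bounded. We remove the boundedness hypothesis. For every real valued Lagrangian with the other properties, the value function is the unique non negative lower semicontinuous solution of a pair of Hamilton-Jacobi inequalities, in one of which the difference quotients are restricted to points that can be joined at the appropriate cost. Extended valued Lagrangians are also treated.

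Some such restriction is unavoidable: in general no condition on the contingent derivatives determines the value function. It can be dispensed with under a pointwise controllability assumption, which allows state constraints. We deduce a necessary and sufficient condition for the theorem of Dal Maso and Frankowska to hold as originally stated.

\vspace{4mm}
\noindent{\bf Key words.} Unbounded Lagrangians, Hamilton-Jacobi equations, contingent derivatives, lower semicontinuous solutions, state constraints.

\vspace{4mm}
\noindent{\bf AMS subject classification:} 49L20 (primary), 49L25 (secondary).

\section{Introduction}

Let $L\colon\R^n\times\R^n\to[0,+\infty]$ and $\varphi\colon\R^n\to[0,+\infty]$ be lower semicontinuous. Unless otherwise stated, we assume that $L(x,\cdot)$ is convex for every $x$ and that, for some $\Theta\colon\R^n\to\R_+$,
\begin{equation}\label{T}
\lim_{|u|\to\infty}\frac{\Theta(u)}{|u|}=+\infty,\qquad \forall\;(x,u),\;\; L(x,u)\ge\Theta(u).
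\end{equation}
The value function of the Bolza problem,
\begin{equation}\label{value}
V(t,x)=\inf\left\{\int_0^tL(y(s),y'(s))\,ds+\varphi(y(t)):y\in W^{1,1}(0,t;\R^n),\;y(0)=x\right\},
\end{equation}
is formally a solution of
\[
V_t+H(x,-V_x)=0,\quad V(0,\cdot)=\varphi,\qquad\mbox{where }\;H(x,p)=\sup_{u\in\R^n}\big(\langle p,u\rangle-L(x,u)\big).
\]
We look for inequalities, to be checked at each point, which distinguish $V$ from all other non negative lower semicontinuous functions $W$ with $W(0,\cdot)=\varphi$.

For $h>0$ let
\[
S(h,z,x)=\inf\left\{\int_0^hL(y(s),y'(s))\,ds:y(0)=z,\;y(h)=x\right\}
\]
be the least action from $z$ to $x$ and, as in \cite[Amar, Bellettini and Venturini]{ABV}, put
\[
L^+(x,u)=\limsup_{h\to0+}\frac{S(h,x-hu,x)}{h}.
\]
Dal Maso and Frankowska proved in \cite[Theorem 5.1]{DF1} that, when $L$ is {\em locally bounded}, $V$ is the only such function satisfying
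\begin{gather}
\forall\;(t,x)\in\dom(W),\;t>0,\;\;\exists\;u\in\R^n,\;\;D_\uparrow W(t,x)(-1,u)\le-L(x,u),\label{DFsup}\\
\forall\;(t,x)\in\dom(W),\;\;\forall\;u\in\R^n,\;\;D_\downarrow W(t,x)(1,-u)\le L^+(x,u).\label{DFsub}
\end{gather}
Here $D_\uparrow$ and $D_\downarrow$ are the lower and upper contingent derivatives (see Section 2). Their proof depends on the Lipschitz continuity of minimizers, which was established in \cite[Ambrosio, Ascenzi and Buttazzo]{AAB} under the condition
\begin{equation}\label{bound}
\forall\;x\in\R^n,\;\;L\mbox{ is bounded in a neighbourhood of }(x,0).
\end{equation}
The loss of this regularity for unbounded Lagrangians is pointed out in \cite{DF1} as a major obstacle to a general theory. In the present paper no upper bound is imposed on $L$, and no regularity of minimizers is used.

We first prove (Theorem \ref{main}) that, for {\em every} real valued $L$, the value function is the unique solution of
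\begin{gather}
\forall\;(t,x)\in\dom(W),\;t>0,\;\;\forall\;(p_t,p_x)\in\partial_-W(t,x),\;\;p_t+H(x,-p_x)\ge0,\label{sup}\\
\forall\;(t,x)\in\dom(W),\;\;\forall\;u\in\dom(L(x,\cdot)),\;\;D^LW(t,x)(1,-u)\le L(x,u).\label{sub}
\end{gather}
The derivative $D^L$ is formed with the same quotients $(W(t+h,x-hv)-W(t,x))/h$ as $D_\downarrow$, but it uses only those $v$ for which $x-hv$ can be joined to $x$ with mean cost at most $L(x,u)+o(1)$. For locally bounded $L$, conditions (\ref{sup}) and (\ref{sub}) follow from (\ref{DFsup}) and (\ref{DFsub}) respectively, so both comparison statements of \cite[Theorem 5.1]{DF1} are included. One may also keep (\ref{DFsup}) in place of (\ref{sup}) (Corollary \ref{finite}). The theorem covers extended valued $L$ as well, with an additional calmness condition at the points where $L(x,0)=+\infty$.

Next we ask when the ordinary derivative $D_\downarrow$ suffices. Let
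\begin{equation}\label{sharp}
L^\sharp(x,u)=\limsup_{h\to0+,\;v\to u}\frac{S(h,x-hv,x)}{h}.
\end{equation}
For locally bounded $L$ this is the same as $L^+$. We show (Theorem \ref{contr}) that (\ref{sup}) and (\ref{DFsub}), with $L^\sharp$ in place of $L^+$, characterize $V$ as soon as $L^\sharp(x,0)$ is finite at each point. No uniformity in $x$ is required, and constraints on the state and on the velocity are allowed. It follows (Theorem \ref{iff}) that, for real valued $L$, the conclusion of \cite[Theorem 5.1]{DF1} holds for all final costs {\em if and only if} $L^\sharp=L^+$.

Finally we show (Theorem \ref{impossible}) that contingent derivatives cannot suffice in general. For a Lagrangian of the form $u^2+a(x)$ on the real line, a continuum of functions have the same initial values and, at every point, the same contingent derivatives as $V$.

Let us compare these results with the work that followed \cite{DF1}. In \cite[Dal Maso and Frankowska]{DF2} the inequality $W\ge V$ is deduced from (\ref{sup}) for locally bounded $L$, under two further conditions on $D_\uparrow W$. In \cite{DF3} the same authors show that $V$ is the maximal subsolution for locally bounded Borel Lagrangians which admit minimizers. The Lipschitz estimates for $V$ in \cite[Davini]{Da} and \cite[Bettiol and Mariconda]{BM} also require local upper bounds. The uniqueness theories in \cite[Plaskacz and Quincampoix]{PQ}, \cite[Misztela]{Mis} and \cite[Bernis and Bettiol]{BB} rely on continuity properties in the state variable, and that of \cite[Barles and Chasseigne]{BC} on a geometric structure of the discontinuities.

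The idea of building the least action into the notion of solution is not new. Besides $L^+$, it underlies the Monge solutions of \cite[Newcomb and Su]{NS} and \cite[Briani and Davini]{BD}, which were extended to stationary eikonal equations with unbounded data in \cite[Liu, Shanmugalingam and Zhou]{LSZ}. Inequalities along directions tangent to admissible trajectories are studied in \cite[Miric\u a]{Mi}. Condition (\ref{sub}) belongs to this family. It tests $W$ only at finite velocities and finite rates of cost, whereas both may become infinite along an optimal arc. The main step of our proof is to show that such singular times are controlled by the single inequality for $u=0$.

\section{Preliminaries}

For $W\colon\R^d\to\R\cup\{+\infty\}$ we write $\dom(W)=\{W<+\infty\}$. At $\xi\in\dom(W)$ the contingent derivatives in the direction $w$ are
\[
D_\uparrow W(\xi)(w)=\liminf_{h\to0+,\;w'\to w}\frac{W(\xi+hw')-W(\xi)}{h}
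\]
and the corresponding upper limit $D_\downarrow W(\xi)(w)$. In computing $D_\downarrow W(t,x)(1,-u)$ one may keep the first component of $w'$ equal to $1$, by rescaling $h$. The subdifferential $\partial_-W(\xi)$ consists of all $p$ such that $W(\xi')\ge W(\xi)+\langle p,\xi'-\xi\rangle+o(|\xi'-\xi|)$. Every such $p$ satisfies $\langle p,w\rangle\le D_\uparrow W(\xi)(w)$ for all $w$. Hence, at any given point, (\ref{DFsup}) implies (\ref{sup}).

An {\em arc} is an absolutely continuous map $y$ from a nondegenerate compact interval to $\R^n$, and its {\em action} is $\int L(y,y')\,ds$. By (\ref{T}), for every $m>0$ there is $c_m\ge0$ such that
\begin{equation}\label{cm}
\forall\;u\in\R^n,\;\;m|u|\le\Theta(u)+c_m .
\end{equation}
These bounds pass to the convex envelope of $\Theta$, so we take $\Theta$ convex.

We use two classical facts. If the arcs $y_k$ on $[0,t]$ have a common initial point and $\int_0^t\Theta(y_k')\,ds$ is bounded, then a subsequence converges uniformly, with derivatives converging weakly in $L^1$. Moreover, if $F\ge0$ is lower semicontinuous and convex in its second variable, then $\int_0^tF(y,y')\,ds$ is lower semicontinuous for this convergence (see \cite[Ioffe]{Io}).

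\begin{Lemma}\label{H}
For every $p$ the function $H(\cdot,p)\colon\R^n\to[-\infty,+\infty[$ is upper semicontinuous and bounded above. If $\{p_j\}$ is dense in $\R^n$, then $L(x,u)=\sup_j(\langle p_j,u\rangle-H(x,p_j))$.
\end{Lemma}

\begin{Proof}
By (\ref{cm}), $H(x,p)\le c_m$ for $|p|\le m$. Let $x_i\to x$ and $H(x_i,p)\to\alpha>-\infty$, and choose $u_i$ with $\langle p,u_i\rangle-L(x_i,u_i)\to\alpha$. By (\ref{T}) the $u_i$ have a cluster point $u$, and then $\alpha\le\langle p,u\rangle-L(x,u)\le H(x,p)$. The last assertion follows from the Fenchel-Moreau theorem, since $H(x,\cdot)$ is either identically $-\infty$, or finite and convex, hence continuous.
\end{Proof}

The next lemma is a variant of the classical monotonicity criteria for Dini derivatives (see \cite[Saks]{Sa}).

\begin{Lemma}\label{dini}
Let $\psi\colon[0,t]\to\R\cup\{+\infty\}$ be lower semicontinuous, let $\ell\ge0$ and $w\ge1$ be integrable on $[0,t]$, and let $\sigma(s)=\int_0^sw$. Suppose that
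\begin{equation}\label{d1}
\liminf_{r\to0+}\frac{\psi(s+r)-\psi(s)}{\sigma(s+r)-\sigma(s)}<+\infty
\end{equation}
for every $s\in\dom(\psi)$ with $s<t$, and that
\begin{equation}\label{d2}
\liminf_{r\to0+}\frac{\psi(s+r)-\psi(s)}{r}\le\ell(s)
\end{equation}
for almost every such $s$. Then $\psi(t)\le\psi(0)+\int_0^t\ell$.
\end{Lemma}

\begin{Proof}
We may assume $\psi(0)<+\infty$. Let $A(s)=\int_0^s\ell$, and let $N\subset[0,t]$ be a null set outside of which $A'=\ell$ and (\ref{d2}) holds on $\dom(\psi)$. Choose open sets $O_j\supset N$ with $\int_{O_j\cap[0,t]}w\le2^{-j}$, and put
\[
g(s)=s+\sum_{j=1}^\infty\int_{O_j\cap[0,s]}w .
\]
Then $g$ is continuous and $g(s+r)-g(s)\ge r$. If $s\in N$ and $s<t$, then for each $J$ the interval $[s,s+r]$ lies in $O_1\cap\dots\cap O_J$ when $r$ is small. Therefore
\begin{equation}\label{d3}
\lim_{r\to0+}\frac{g(s+r)-g(s)}{\sigma(s+r)-\sigma(s)}=+\infty .
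\end{equation}
Fix $\eta>0$. The set $F=\{s:\psi(s)\le\psi(0)+A(s)+\eta g(s)\}$ is closed and contains $0$. Let $s=\max F$. If $s<t$, there is $r>0$ such that
\[
\psi(s+r)-\psi(s)\le A(s+r)-A(s)+\eta\,(g(s+r)-g(s)).
\]
This follows from (\ref{d2}) when $s\notin N$, and from (\ref{d1}) and (\ref{d3}) when $s\in N$. Thus $s+r\in F$, which is impossible. Hence $t\in F$, and we let $\eta\to0$.
\end{Proof}

\section{The value function for an unbounded Lagrangian}

By concatenating arcs and using constant arcs, we have
\begin{gather}
V(t+h,z)\le S(h,z,x)+V(t,x),\label{dpp}\\
S(h+h',z,x)\le S(h,z,z')+S(h',z',x),\qquad S(h,x,x)\le hL(x,0).\label{tri}
\end{gather}
We begin with a Lipschitz version of the approximation in \cite[Lemma 5.2]{DF1}.

\begin{Proposition}\label{approx}
The infimum in (\ref{value}) is attained whenever it is finite. Moreover $V$ is the limit of a nondecreasing sequence of functions $V_k\ge0$, which are bounded and Lipschitz on each strip $[0,T]\times\R^n$ and satisfy, for almost every $(t,x)$,
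\begin{equation}\label{ae}
\forall\;z,u\in\R^n,\;\;\partial_tV_k(t,x)-\langle\nabla_xV_k(t,x),u\rangle\le L(z,u)+k|x-z| .
\end{equation}
In particular $V$ is lower semicontinuous.
\end{Proposition}

\begin{Proof}
Let $\{p_j\}$ be dense in $\R^n$, and define
\begin{align*}
h_{jk}(x)&=\sup_z\big(\max\{H(z,p_j),-k\}-k|x-z|\big),\\
L_k(x,u)&=\max\Big\{\Theta(u),\;\max_{j\le k}\big(\langle p_j,u\rangle-h_{jk}(x)\big)\Big\},\\
\varphi_k(x)&=\inf_z\big(\min\{\varphi(z),k\}+k|x-z|\big).
\end{align*}
By Lemma \ref{H}, $h_{jk}$ decreases to $H(\cdot,p_j)$ as $k\to\infty$, and so $L_k$ increases to $L$. Also $\varphi_k$ increases to $\varphi$. Both $L_k$ and $\varphi_k$ are $k$-Lipschitz in $x$, and $L_k$ is continuous and convex in $u$. Let $V_k$ be the value function for $L_k$ and $\varphi_k$.

Translating arcs shows that $V_k(t,\cdot)$ is $k(1+t)$-Lipschitz. Prolonging an arc by a constant gives $V_k(t+h,x)\le V_k(t,x)+h\max\{\Theta(0),k\}$. By (\ref{cm}), every arc on $[0,t+h]$ satisfies
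\[
\varphi_k(y(t))\le\varphi_k(y(t+h))+\int_t^{t+h}L_k(y,y')\,ds+c_kh,
\]
so $V_k(t,x)\le V_k(t+h,x)+c_kh$. As $\varphi_k\le k$, the function $V_k$ is bounded and Lipschitz on strips. At its points of differentiability, (\ref{ae}) follows from
\[
V_k(t,x)\le\int_0^hL_k(x+su,u)\,ds+V_k(t-h,x+hu)
\]
and from $L_k(x,u)\le L(z,u)+k|x-z|$.

Clearly $V_k\le V_{k+1}\le V$. Let $t>0$ and $\alpha:=\lim_kV_k(t,x)<+\infty$, and choose arcs $y_k$ which are optimal for $V_k(t,x)$ up to $1/k$. Since $L_k\ge\Theta$, a subsequence converges to an arc $y$ in the sense recalled in Section 2. By lower semicontinuity and monotonicity,
\[
\forall\;j,\quad\int_0^tL_j(y,y')\,ds+\varphi_j(y(t))\le\alpha .
\]
Letting $j\to\infty$, we find that $V(t,x)=\alpha$ and that $y$ is a minimizer.
\end{Proof}

In \cite{DF1} the inequality (\ref{DFsup}) for $V$ is obtained under (\ref{bound}). We now show that it remains true when the minimizer starts with infinite speed.

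\begin{Proposition}\label{Vsup}
The function $V$ satisfies (\ref{sup}). If $L$ is real valued, it satisfies (\ref{DFsup}).
\end{Proposition}

\begin{Proof}
Let $(t,x)\in\dom(V)$ with $t>0$, let $y$ be a minimizer, and put $A(h)=\int_0^hL(y,y')\,ds$ and $d(h)=|y(h)-x|$. Then
\begin{equation}\label{opt}
V(t-h,y(h))\le V(t,x)-A(h).
\end{equation}

{\bf Step 1.} Suppose that $(y(h_i)-x)/h_i\to u$ for some $h_i\to0+$ and $u\in\R^n$. For every $p$,
\[
A(h_i)\ge\langle p,y(h_i)-x\rangle-h_i\sup_{0\le s\le h_i}H(y(s),p).
\]
Lemma \ref{H} gives $\liminf_iA(h_i)/h_i\ge L(x,u)$. By (\ref{opt}), condition (\ref{DFsup}) holds at $(t,x)$, and hence so does (\ref{sup}).

{\bf Step 2.} Otherwise $d(h)/h\to+\infty$ as $h\to0+$. Since $A(h)\ge m\,d(h)-c_mh$ for every $m$, we also have $A(h)/d(h)\to+\infty$. By (\ref{opt}) the set $\partial_-V(t,x)$ is empty, and (\ref{sup}) holds at $(t,x)$.

{\bf Step 3.} In the situation of Step 2, let $L$ be real valued. Put $\tau=\tau(h)=\sqrt{A(h)d(h)}$, so that
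\[
\tau\to0,\qquad h/\tau\to0,\qquad d(h)/\tau\to0,\qquad A(h)/\tau\to+\infty .
\]
There are $M>0$ and a set $E\subset[t/2,t]$ of positive measure on which $L(y,2y')\le M$. For small $h$ choose $E_h\subset E$ of measure $2(\tau-h)$. The map $\theta(s)=\int_h^s(1-\frac12{\bf 1}_{E_h})$ is bi-Lipschitz from $[h,t]$ onto $[0,t-\tau]$. The arc $y\circ\theta^{-1}$ joins $y(h)$ to $y(t)$, and its action is
\[
\int_{[h,t]\setminus E_h}L(y,y')\,ds+\frac12\int_{E_h}L(y,2y')\,ds\le\int_h^tL(y,y')\,ds+M\tau .
\]
Thus $V(t-\tau,y(h))\le V(t,x)-A(h)+M\tau$. Dividing by $\tau$, we get $D_\uparrow V(t,x)(-1,0)=-\infty$, so (\ref{DFsup}) holds with $u=0$.
\end{Proof}

We turn to subsolutions. Let $W\colon\R_+\times\R^n\to[0,+\infty]$ and $(t,x)\in\dom(W)$. For $L(x,u)<+\infty$ and $h,\eps>0$, set
\[
U_{h,\eps}(x,u)=\big\{v\in\R^n:|v-u|\le\eps,\;\;S(h,x-hv,x)\le h\,(L(x,u)+\eps)\big\}.
\]
With the convention $\sup\emptyset=-\infty$, we define
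\begin{equation}\label{DL}
D^LW(t,x)(1,-u)=\inf_{\eps>0}\;\liminf_{h\to0+}\;\sup_{v\in U_{h,\eps}(x,u)}\frac{W(t+h,x-hv)-W(t,x)}{h}.
\end{equation}
The restriction on $v$ is analogous to the attentive convergence of \cite[Rockafellar and Wets]{RW}. Obviously $D^LW\le D_\downarrow W$.

We say that $W$ is {\em $L$-calm} at $(t,x)$ if there are $c\ge1$ and a sequence $\rho_i\to0+$ such that, for all $i$, $r>0$ and $z\in\R^n$,
\begin{equation}\label{calm}
r+|z-x|+S(r,z,x)\le\rho_i\;\Longrightarrow\;\exists\;h\in[r,c\rho_i],\;\;W(t+h,z)\le W(t,x)+c\rho_i .
\end{equation}
The time $h$ is allowed to be much longer than the travel time $r$. A point $x$ is called {\em reachable} if some arc of finite action ends at $x$. At all other points (\ref{calm}) is vacuous.

\begin{Proposition}\label{Vsub}
{\rm(a)} The function $V$ satisfies (\ref{sub}) and is $L$-calm at every point of its domain.

{\rm(b)} If $L(x,0)<+\infty$ and $D^LW(t,x)(1,0)<+\infty$, then $W$ is $L$-calm at $(t,x)$.

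{\rm(c)} If $L$ is locally bounded, then (\ref{DFsub}) implies (\ref{sub}).
\end{Proposition}

\begin{Proof}
Part (a) follows from (\ref{dpp}), with $c=1$ and $h=r$ in (\ref{calm}).

Under the assumptions of (b), there are $\eps\in\,]0,1[$, $M\ge1$ and $h_i\to0+$ such that
\[
\forall\;v\in U_{h_i,\eps}(x,0),\;\;W(t+h_i,x-h_iv)\le W(t,x)+Mh_i .
\]
Put $\rho_i=\eps h_i$, and let $r+|z-x|+S(r,z,x)\le\rho_i$. Travelling from $z$ to $x$ and then resting at $x$, we get from (\ref{tri})
\[
S(h_i,z,x)\le S(r,z,x)+(h_i-r)L(x,0)\le h_i\,(L(x,0)+\eps).
\]
Hence $(x-z)/h_i\in U_{h_i,\eps}(x,0)$, and (\ref{calm}) holds with $h=h_i$ and $c=M/\eps$.

For (c) we use \cite[Proposition 3.6]{DF1}: if $L$ is locally bounded and $v_h\to u$ as $h\to0+$, then $\limsup_{h\to0+}S(h,x-hv_h,x)/h=L^+(x,u)$. We may suppose that $D^LW(t,x)(1,-u)>-\infty$. Then, for each $\eps$, the set $U_{h,\eps}(x,u)$ is nonempty for all small $h$. So we can select $v_h\in U_{h,\eps(h)}(x,u)$ with $\eps(h)\to0$. This gives $L^+(x,u)\le L(x,u)$, and we conclude from $D^LW\le D_\downarrow W$.
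\end{Proof}

\section{The Hamilton-Jacobi equation in the general case}

In this section nothing is assumed about $L$ beyond the standing hypotheses of Section 1.

\begin{Theorem}\label{main}
The value function $V$ is lower semicontinuous, is $L$-calm on its domain, and satisfies (\ref{sup}) and (\ref{sub}).

Consider a lower semicontinuous $W\colon\R_+\times\R^n\to[0,+\infty]$ with $W(0,\cdot)=\varphi$. If $W$ satisfies (\ref{sup}), then $W\ge V$. If $W$ satisfies (\ref{sub}) and is $L$-calm at those $(t,x)\in\dom(W)$ for which $L(x,0)=+\infty$, then $W\le V$.

In particular, if $L$ is real valued, or more generally if
\begin{equation}\label{R}
L(x,0)<+\infty\;\mbox{ at every reachable point }x,
\end{equation}
then $V$ is the only non negative lower semicontinuous solution of (\ref{sup}) and (\ref{sub}) with initial value $\varphi$.
\end{Theorem}

The comparison for subsolutions rests on the following lemma. Instead of following $W$ along an arc, we follow a one-sided infimal convolution of $W$ in time, which permits a delay at a high price.

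\begin{Lemma}\label{delay}
Let $W\colon\R_+\times\R^n\to[0,+\infty]$ be lower semicontinuous, and let $\gamma$ be an arc on $[0,t]$ such that $\ell(s):=L(\gamma(s),-\gamma'(s))$ is integrable. Assume that
\begin{description}
\item[\rm(i)] $W$ is $L$-calm at every point $(\tau,\gamma(s))\in\dom(W)$ with $0\le s<t$;
\item[\rm(ii)] for almost every $s$ the following holds: whenever $(\tau,\gamma(s))\in\dom(W)$ and $\eps>0$, there is $\mu\in[1,1+\eps]$ such that
\[
\liminf_{r\to0+}\frac{W(\tau+\mu r,\gamma(s+r))-W(\tau,\gamma(s))}{r}\le\ell(s)+\eps .
\]
\end{description}
Then $W(t,\gamma(t))\le W(0,\gamma(0))+\int_0^t\ell$.
\end{Lemma}

\begin{Proof}
Let $B$ denote the right hand side, which we may suppose finite. Running $\gamma$ backwards, we see that
\begin{equation}\label{back}
S(r,\gamma(s+r),\gamma(s))\le\int_s^{s+r}\ell .
\end{equation}
Fix $K>0$ and define
\[
\psi(s)=\min_{\delta\ge0}\big(W(s+\delta,\gamma(s))+K\delta\big),\qquad\sigma(s)=\int_0^s(1+|\gamma'|+\ell).
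\]
Since $W$ is non negative and lower semicontinuous, the minimum is attained and $\psi$ is lower semicontinuous.

Let $s\in\dom(\psi)$ with $s<t$, let $\delta$ realize the minimum, and put $\tau=s+\delta$, $x=\gamma(s)$. For $0<r\le t-s$ and $h\ge r$, the delay $\delta+h-r$ is admissible for $\psi(s+r)$. Hence
\begin{equation}\label{incr}
\psi(s+r)-\psi(s)\le W(\tau+h,\gamma(s+r))-W(\tau,x)+K(h-r).
\end{equation}
Take $c$ and $\rho_i$ from the $L$-calmness at $(\tau,x)$. For large $i$ there is $r_i>0$ with $\sigma(s+r_i)-\sigma(s)=\rho_i$, and $r_i\to0$. By (\ref{back}), the premise of (\ref{calm}) holds for $r=r_i$ and $z=\gamma(s+r_i)$. Then (\ref{incr}) yields
\[
\psi(s+r_i)-\psi(s)\le(1+K)c\rho_i,
\]
which proves (\ref{d1}). If (ii) holds at $s$, we take $h=\mu r$ in (\ref{incr}). The lower limit in (\ref{d2}) is then at most $\ell(s)+(1+K)\eps$ for every $\eps>0$, which proves (\ref{d2}).

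By Lemma \ref{dini}, $\psi(t)\le\psi(0)+\int_0^t\ell\le B$. Thus $W(t+\delta_K,\gamma(t))\le B$ for some $\delta_K\in[0,B/K]$. We let $K\to\infty$ and use the lower semicontinuity of $W$.
\end{Proof}

\begin{Proof}[Proof of Theorem \ref{main}]
The assertions about $V$ are contained in Propositions \ref{approx}, \ref{Vsup} and \ref{Vsub}.

{\bf Step 1.} Let $W$ satisfy (\ref{sup}). We compare it with smooth strict subsolutions, as in the duality method (see, e.g., \cite[Vinter]{Vi}). Fix $(t_0,x_0)\in\dom(W)$, $T>t_0$, an integer $k\ge1$, $\eta\in\,]0,1[$ and $0<\eps<\eta/k$. Let
\[
U(t,x)=\int V_k(t+s,x+z)\,\zeta(s,z)\,ds\,dz,
\]
where $\zeta$ is a smooth probability density supported in $\{0<s<\eps,\;|z|<\eps\}$. On $[0,T]\times\R^n$ the function $U$ is smooth, non negative and bounded, and $|U-V_k|\le C\eps$ with $C$ independent of $\eps$ and $\eta$. By (\ref{ae}),
\[
\forall\;u\in\R^n,\;\;U_t-\langle U_x,u\rangle\le L(x,u)+k\eps .
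\]
On $[0,T[\,\times\R^n$ define
\[
\Phi(t,x)=(1-\eta)U(t,x)-\eta\Big(\sqrt{1+|x|^2}+(c_1+1)t+\frac1{T-t}\Big).
\]
Since $|u|-c_1\le L(x,u)$, we have $\Phi_t-\langle\Phi_x,u\rangle\le L(x,u)+k\eps-\eta$ for every $u$. Therefore
\[
\Phi_t+H(x,-\Phi_x)\le k\eps-\eta<0 .
\]
The function $W-\Phi$ is lower semicontinuous and tends to $+\infty$ as $|x|\to\infty$ or $t\to T$. It thus attains a finite minimum at some $(\bar t,\bar x)$. If $\bar t>0$, then $\nabla\Phi(\bar t,\bar x)\in\partial_-W(\bar t,\bar x)$, contrary to (\ref{sup}). So $\bar t=0$, and
\[
(W-\Phi)(t_0,x_0)\ge\varphi(\bar x)-U(0,\bar x)\ge-C\eps .
\]
Letting successively $\eps\to0$, $\eta\to0$ and $k\to\infty$, we obtain $W(t_0,x_0)\ge V(t_0,x_0)$.

{\bf Step 2.} Let $W$ satisfy (\ref{sub}) and be $L$-calm where $L(x,0)=+\infty$. By Proposition \ref{Vsub}(b) it is $L$-calm on its whole domain. Let $y$ be any arc of finite action on $[0,t]$, and put $\gamma(s)=y(t-s)$. Then assumption (i) of Lemma \ref{delay} holds.

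To check (ii), let $s\in\,]0,t[$ be a point where $\gamma$ is differentiable and where the primitive of $\ell$ has the finite derivative $\ell(s)$. Put $x=\gamma(s)$, $u=-\gamma'(s)$ and $v_r=(x-\gamma(s+r))/r$. Then $v_r\to u$, and (\ref{back}) gives $S(r,x-rv_r,x)\le rL(x,u)+o(r)$. So, for each $\eps>0$, we have $v_r\in U_{r,\eps}(x,u)$ for all small $r$. Whenever $(\tau,x)\in\dom(W)$, it follows that
\[
\liminf_{r\to0+}\frac{W(\tau+r,\gamma(s+r))-W(\tau,x)}{r}\le D^LW(\tau,x)(1,-u)\le\ell(s).
\]
This is (ii) with $\mu=1$. The lemma gives
\[
W(t,y(0))\le\varphi(y(t))+\int_0^tL(y,y')\,ds,
\]
and so $W\le V$.

Finally, under (\ref{R}) the points with $L(x,0)=+\infty$ are not reachable, so the calmness requirement is void.
\end{Proof}

Combining the theorem with Proposition \ref{Vsup}, we obtain the following statement. Its first part removes hypothesis (\ref{bound}) from \cite[Corollary 5.3]{DF1}.

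\begin{Corollary}\label{finite}
Let $L$ be real valued. Among non negative lower semicontinuous functions with initial value $\varphi$, the value function is the least solution of (\ref{DFsup}), and the only solution of (\ref{DFsup}) and (\ref{sub}).
\end{Corollary}

\begin{Remark}{\rm
If $L$ is even in $u$, condition (\ref{R}) is also necessary for (\ref{sup}) and (\ref{sub}) to have a unique solution for every $\varphi$. Indeed, let $x_0$ be reachable with $L(x_0,0)=+\infty$. By convexity $L(x_0,\cdot)\equiv+\infty$. Let $W(0,x_0)=0$, let $W=+\infty$ elsewhere, and take $\varphi=W(0,\cdot)$. Both inequalities hold vacuously, while $W\ne V$.
}\end{Remark}

\section{The case of unrestricted contingent derivatives}

Fix a set $X\subset\R^n$ which contains all arcs of finite action. One can always take $X=\R^n$; in the presence of a state constraint it is natural to take the constraint set. For $x\in X$, let $L_X^\sharp(x,u)$ and $D_\downarrow^XW(t,x)(1,-u)$ be the upper limits of
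\[
\frac{S(h,x-hv,x)}{h}\qquad\mbox{and}\qquad\frac{W(t+h,x-hv)-W(t,x)}{h}
\]
as $h\to0+$ and $v\to u$ with $x-hv\in X$. Both are $-\infty$ if no such approach is possible. For $X=\R^n$ they are $L^\sharp$ and $D_\downarrow W$.

\begin{Theorem}\label{contr}
Assume that
\begin{equation}\label{C}
\forall\;x\in X,\;\;L_X^\sharp(x,0)<+\infty .
\end{equation}
Then $W=V$ satisfies (\ref{sup}) and
\begin{equation}\label{subX}
\forall\;(t,x)\in\dom(W),\;x\in X,\;\;\forall\;u\in\R^n,\;\;D_\downarrow^XW(t,x)(1,-u)\le L_X^\sharp(x,u).
\end{equation}

Consider a lower semicontinuous $W\colon\R_+\times\R^n\to[0,+\infty]$ with $W(0,\cdot)=\varphi$. If $W$ satisfies (\ref{sup}), then $W\ge V$. If $W$ satisfies (\ref{subX}), then $W\le V$.

Hence $V$ is the only non negative lower semicontinuous solution of (\ref{sup}) and (\ref{subX}) with initial value $\varphi$. When $L$ is real valued, (\ref{sup}) may be replaced by (\ref{DFsup}).
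\end{Theorem}

\begin{Proof}
By (\ref{dpp}), $V$ satisfies (\ref{subX}). In view of Theorem \ref{main} and Proposition \ref{Vsup}, it remains to show that (\ref{subX}) implies $W\le V$. Let $y$ be an arc of finite action on $[0,t]$, and let $\gamma(s)=y(t-s)$. As before, it suffices to verify the assumptions of Lemma \ref{delay}.

{\bf Step 1.} Let $(\tau,x)\in\dom(W)$ with $x\in X$. By (\ref{C}) and (\ref{subX}) with $u=0$, there is $c\ge1$ such that
\[
W(\tau+h,z)\le W(\tau,x)+ch\quad\mbox{whenever }\;0<h\le1/c,\;\;z\in X,\;\;|z-x|\le h/c .
\]
If $r+|z-x|+S(r,z,x)\le\rho\le1/c^2$, then $z\in X$, and we may take $h=c\rho\ge r$. Thus $W$ is $L$-calm at $(\tau,x)$ with constant $c^2$, and (i) holds.

{\bf Step 2.} We estimate $L_X^\sharp$ along $\gamma$ by a density argument, as in Stepanov's differentiability theorem. For each integer $k\ge1$ let $E_k$ be the set of $s\in[0,t]$ such that
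\[
S(h,z,\gamma(s))\le kh\quad\mbox{whenever }\;0<h\le1/k,\;\;z\in X,\;\;|z-\gamma(s)|\le h/k .
\]
By (\ref{C}) these sets cover $[0,t]$. If $E_k\ne\emptyset$, the Lipschitz function $\dist(\cdot,E_k)$ is differentiable almost everywhere, and on $E_k$ its derivative can only be zero. So almost every $s\in\,]0,t[$ has the following properties: $u:=-\gamma'(s)$ exists, the primitive of $\ell$ has the finite derivative $\ell(s)$, and $\dist(s+r,E_k)=o(r)$ as $r\to0$ for some $k$. Fix such $s$ and $k$, and put $x=\gamma(s)$. We claim that
\begin{equation}\label{slow}
\forall\;\lambda\in\,]0,1[,\;\;L_X^\sharp(x,\lambda u)\le\lambda\ell(s)+(1-\lambda)k .
\end{equation}
Let $h_i\to0+$ and $v_i\to\lambda u$, with $z_i:=x-h_iv_i\in X$. Choose $r_i=\lambda h_i+o(h_i)$ with $s+r_i\in E_k$. Then
\[
|z_i-\gamma(s+r_i)|=o(h_i),\qquad h_i-r_i=(1-\lambda)h_i+o(h_i).
\]
For large $i$ the definition of $E_k$ gives $S(h_i-r_i,z_i,\gamma(s+r_i))\le k(h_i-r_i)$. By (\ref{tri}) and (\ref{back}),
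\[
S(h_i,z_i,x)\le k(h_i-r_i)+\int_s^{s+r_i}\ell ,
\]
and (\ref{slow}) follows on dividing by $h_i$.

{\bf Step 3.} Let $s$ be as in Step 2, let $(\tau,x)\in\dom(W)$, and let $\mu>1$. The points $\gamma(s+r)$ lie in $X$, and $(x-\gamma(s+r))/(\mu r)\to u/\mu$. By (\ref{subX}) and (\ref{slow}),
\[
\limsup_{r\to0+}\frac{W(\tau+\mu r,\gamma(s+r))-W(\tau,x)}{r}\le\mu L_X^\sharp(x,u/\mu)\le\ell(s)+(\mu-1)k .
\]
Taking $\mu$ close to $1$, we obtain (ii).
\end{Proof}

\begin{Remark}{\rm
Condition (\ref{bound}) implies (\ref{C}) with $X=\R^n$, as one sees by using straight segments. This applies also when $L$ is infinite for large velocities. More generally, let $L=L_0$ for $x\in X$ and $L=+\infty$ otherwise, where $X$ is closed and $L_0$ satisfies the standing hypotheses and (\ref{bound}). Suppose that for each $x\in X$ there is $c(x)$ such that every $z\in X$ near $x$ is joined to $x$ by a path in $X$ of length at most $c(x)|z-x|$. Running these paths at constant speed gives (\ref{C}). The set $X$ may have empty interior, and $L_0$ needs no continuity.
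}\end{Remark}

We can now determine exactly when the result of \cite{DF1} holds in its original form. In particular, solvability for all final costs already forces uniqueness.

\begin{Theorem}\label{iff}
Let $L$ be real valued. The following conditions are equivalent:
\begin{description}
\item[\rm(a)] for every $\varphi$, the system (\ref{DFsup}), (\ref{DFsub}) has a non negative lower semicontinuous solution with initial value $\varphi$;
\item[\rm(b)] for every $\varphi$, the function $V$ solves this system and, among non negative lower semicontinuous functions with initial value $\varphi$, it is the least solution of (\ref{DFsup}) and the greatest solution of (\ref{DFsub});
\item[\rm(c)] $L^\sharp=L^+$ on $\R^n\times\R^n$.
\end{description}
\end{Theorem}

\begin{Proof}
If (c) holds, then $L^\sharp(x,0)=L^+(x,0)\le L(x,0)<+\infty$ by (\ref{tri}). So (b) follows from Theorem \ref{contr} with $X=\R^n$. Clearly (b) implies (a).

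Assume (a) and fix $x$. Let $\varphi(x)=0$ and $\varphi=+\infty$ elsewhere, and let $W$ be a corresponding solution. By Theorem \ref{main}, $W(h,z)\ge V(h,z)=S(h,z,x)$ for $h>0$, while $W(0,x)=0$. Therefore
\[
L^\sharp(x,u)\le D_\downarrow W(0,x)(1,-u)\le L^+(x,u).
\]
The inequality $L^+\le L^\sharp$ is immediate from the definitions.
\end{Proof}

For the examples that follow, let $n=1$ and $L(x,u)=u^2+a(x)$, where $a\colon\R\to\R_+$ is lower semicontinuous and $a(0)=0$. Let $\varphi(0)=0$ and $\varphi=+\infty$ elsewhere. Then
\begin{equation}\label{steep}
V(t,z)\ge V(t,x)+2\int_x^z\sqrt{a}\qquad\mbox{for }\;t>0,\;\;0<x<z .
\end{equation}
Indeed, an arc from $z$ to $0$ must pass through $x$. Its action up to that time is at least $2\int\sqrt{a(y)}\,|y'|\,ds\ge2\int_x^z\sqrt a$. The rest of the arc can be prolonged to duration $t$, at no cost, by staying at $0$.

\begin{Remark}\label{ex}{\rm
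We have $L^\sharp(x,\cdot)=L^+(x,\cdot)$ whenever $L$ is bounded near each point of $\{x\}\times\R^n$. In fact, for $0<\eps<1$, $|v-u|\le\eps$ and $h$ small, a straight segment of duration $\eps h$ gives
\[
S(h,x-hv,x)\le M\eps h+S\big((1-\eps)h,\,x-(1-\eps)hu,\,x\big),
\]
with $M$ independent of $\eps$.

Condition (c) is strictly weaker than local boundedness. Let $a=j$ on $]2^{-j},2^{-j}+4^{-j}[$ for $j\ge1$, and $a=0$ elsewhere. Since $\int_0^ra=o(r)$, straight segments show that $L^\sharp(0,u)=L^+(0,u)=u^2$. So (c) holds, although by (\ref{steep}) the value function is not locally Lipschitz for $t>0$.

On the other hand, (\ref{bound}) does not imply (c). Take $L(0,u)=u^2$ and $L(x,u)=u^2+\max\{|u|-1,0\}/|x|$ for $x\ne0$. Then $L^+(0,1)=1$. For $v>1$, crossing the interval $[-hv,0]$ in time at most $h$ costs at least $(v-1)/v$, so $L^\sharp(0,1)=+\infty$. Thus $L^\sharp$ cannot be replaced by $L^+$ in Theorem \ref{contr}.
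}\end{Remark}

Our last theorem shows that (\ref{C}) cannot be omitted, whatever inequalities one imposes on the contingent derivatives. It also shows that the linear rate of cost in (\ref{C}) cannot be relaxed to any worse modulus. The construction adapts the classical example of two functions which have the same, possibly infinite, derivative without differing by a constant (see \cite[Ruziewicz]{Ru}).

\begin{Theorem}\label{impossible}
Let $\omega(r)/r\to+\infty$ as $r\to0+$. There is a lower semicontinuous $a\colon\R\to\R_+$, belonging to $L^p(\R)$ for every finite $p\ge1$, such that the following holds for $L(x,u)=u^2+a(x)$ and for $\varphi$ as above.

We have $S(|z-x|,z,x)\le\omega(|z-x|)$ whenever $|z-x|>0$ is small enough. Moreover there are distinct lower semicontinuous functions $W_\lambda\ge0$, $\lambda\ge0$, finite and continuous for $t>0$, such that $W_0=V$, $W_\lambda(0,\cdot)=\varphi$, and
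\[
D_\uparrow W_\lambda=D_\uparrow V,\qquad D_\downarrow W_\lambda=D_\downarrow V
\]
at every point of their common domain and in every direction.
\end{Theorem}

\begin{Proof}
Let $C\subset[1,2]$ be the translated Cantor set. Let $m\colon\R\to[0,1]$ be its Cantor function, which is continuous, nondecreasing, nonconstant, locally constant off $C$, and zero on $]-\infty,1]$. Choose $r_j>0$ with $r_1\le1/2$, $r_{j+1}\le r_j/2$, and $\omega(r)\ge(j+3)r$ for $0<r\le r_j$. Choose $d_j>0$ decreasing to $0$, with $d_1\le1/2$, such that the open set
\[
G_j=\{x:0<\dist(x,C)<d_j\}
\]
has measure at most $r_j$. Put $a=\sum_{j\ge1}{\bf 1}_{G_j}$. This function is finite and lower semicontinuous, vanishes near $0$, and belongs to $L^p$ for every finite $p$. It tends to $+\infty$ as $x$ approaches $C$ from outside $C$. If $r=|z-x|\in\,]r_{j+1},r_j]$, motion at unit speed gives
\[
S(r,z,x)\le r+\Big|\int_x^za\Big|\le r+\sum_{i\ge1}\min\{r,r_i\}\le(j+3)r\le\omega(r).
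\]

Straight segments show that $V$ is locally bounded for $t>0$. Rescaling time gives $V(\kappa t,x)\le\max\{\kappa,1/\kappa\}V(t,x)$ for $\kappa>0$. Hence $V$ is locally Lipschitz in $t>0$, locally uniformly in $x$. Together with
\[
V(t+|z-x|,z)\le V(t,x)+|z-x|+\Big|\int_x^za\Big|,
\]
this implies that $V$ is continuous for $t>0$.

Set $W_\lambda(t,x)=V(t,x)+\lambda m(x)$. Then $W_\lambda(0,\cdot)=\varphi$. If $x\notin C$, then $W_\lambda$ and $V$ differ by a constant near $(t,x)$, so their contingent derivatives agree. This covers $(0,0)$, the only point of the domain with $t=0$.

Let now $x\in C$ and $t>0$. The mean value of $\sqrt a$ between $x$ and $z$ tends to $+\infty$ as $z\to x$, because $C$ is a null set. We combine this with (\ref{steep}), the Lipschitz continuity in time, and the monotonicity of $m$. For every $\lambda\ge0$ and $\theta\in\R$ we find
\[
D_\uparrow W_\lambda(t,x)(\theta,\xi)=D_\downarrow W_\lambda(t,x)(\theta,\xi)=
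\begin{cases}+\infty&\mbox{if }\xi>0,\\-\infty&\mbox{if }\xi<0.\end{cases}
\]
As functions of the direction, $D_\uparrow$ is lower semicontinuous and $D_\downarrow$ is upper semicontinuous. So for $\xi=0$ they equal $-\infty$ and $+\infty$ respectively. None of these values depends on $\lambda$.
\end{Proof}

\begin{Remark}{\rm
The proofs of $W\le V$ in Theorems \ref{main} and \ref{contr} use only that $L$ is a non negative Borel function. These comparison results therefore need neither the local boundedness, nor the coercivity, nor the existence of minimizers assumed in \cite{DF3}.

For uniqueness, however, convexity cannot be dropped, even when $L$ is locally bounded. Let $g(x)=2x\sin(\log|x|)$, $g(0)=0$, so that $|g'|\le2\sqrt2$, and put
\[
L(x,u)=u^2+g'(x)u+2\quad(x\ne0),\qquad L(0,u)=(|u|-\sqrt2)^2 .
\]
This Lagrangian is lower semicontinuous, locally bounded, and satisfies (\ref{T}). Since $y'=0$ almost everywhere on $\{y=0\}$ for every arc $y$, we have
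\[
S(h,z,x)=\frac{(x-z)^2}{h}+2h+g(x)-g(z).
\]
Let $\varphi(x)=2|x|-g(x)$ and $W(t,x)=t+\varphi(x)$. Then $W\ge0$ and $W(t+h,z)-W(t,x)\le S(h,z,x)$. As $L^\sharp=L^+$ by the argument of Remark \ref{ex}, $W$ satisfies (\ref{DFsub}). It also satisfies (\ref{DFsup}): for $x\ne0$ equality holds with $u=-x/|x|$, and $D_\uparrow W(t,0)(-1,1)=-1\le-L(0,1)$. Nevertheless $W(t,0)=t$, whereas $V(t,0)=2t$.
}\end{Remark}

\end{document}
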